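\documentclass{article}
\usepackage{amsmath,amssymb,cite,a4}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hV}{\widehat{V}}

\begin{document}

\begin{center}
{\Large\bf Lax Operators for the Quantised Affine\\[3pt]
Orthosymplectic Superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.6cm

\begin{abstract}
\noindent A Lax operator with spectral parameter arises when one side of the
universal $R$-matrix of a quantum affine superalgebra is evaluated in a loop
module. We determine this operator, by an explicit recursion in the simple
generators, for $U_q[osp(m|n)^{(1)}]$ and $U_q[osp(m|n)^{(2)}]$, and for
$U_q[sl(m|n)^{(2)}]$ and $U_q[sl(m|n)^{(4)}]$ with $m\neq n$. The parity
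sequence is arbitrary, and $q$ is not a root of unity. The constant term is the
Lax operator of $U_q[osp(m|n)]$. We then prove that the Yang--Baxter and
orthogonality relations of this operator and its opposite are a complete set of
defining relations for the quantum affine superalgebra. For this second result
$q$ is taken transcendental in the orthosymplectic cases with $m=n+2$. Both
results are extended to every ordinary quantum affine algebra, with any
non-trivial finite-dimensional module in place of the vector module.
\end{abstract}

\section{Introduction}

The commuting transfer matrices of an integrable lattice model are built from
solutions of the Yang--Baxter equation which depend on a spectral parameter
\cite{Baxter}. For trigonometric models with bosonic and fermionic states, such
solutions come from the universal $R$-matrix $\cR$ of a quantum affine
superalgebra \cite{Drinfeld,Yamane2}. Evaluating the first factor of $\cR$ in a
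fixed module $V$ gives a Lax operator, whose entries are still elements of the
algebra. Once they are known, a solution on $V\otimes V\otimes W$ is obtained
by substituting the matrices of the generators in a module $W$.

Dancer, Gould and Links \cite{DGL} found the Lax operator of the non-affine
superalgebra $U_q[osp(m|n)]$, $m>2$, for the distinguished simple roots, and
treated $m=2$ in \cite{DGL2}. Their answer is a recursion of $q$-commutators.
They observed that the relations among the entries contain the standard and
extra $q$-Serre relations. A spectral parameter can be introduced afterwards by
tensor product graph methods \cite{GZ}, but only for suitable modules $W$.
More recently, Hong and Tsymbaliuk computed the finite and untwisted affine
$R$-matrices on $V\otimes V$ for every parity sequence \cite{HT1}; see also
\cite{AKM}. They went on to identify the non-affine superalgebra, for every
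parity sequence, with the algebra defined by the Yang--Baxter or $RLL$ relations
\cite{HT2}.

Presentations by $RLL$ relations originate in \cite{FRT,RS}. For ordinary
quantum affine algebras they have been studied one series at a time, through
the Gauss decomposition in the vector module \cite{DF,JLM,JZL,LP}. In the
graded affine case this has been done for type $A$ \cite{XLZ} and for
$osp(2l+1|2k)^{(1)}$ with the standard diagram \cite{WLZ}. For general
untwisted orthosymplectic diagrams, a rank reduction theorem aimed at the same
goal is proved in \cite{HT3}. Presentations from an arbitrary module are known
for Yangians \cite{Wendlandt} and for quantum groups of finite type \cite{GRW}.

In this paper we construct the affine Lax operator for four families of
superalgebras and all parity sequences by one recursion
(Proposition~\ref{lax}). The operators of \cite{DGL,DGL2} are constant terms of
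these. We then prove that the $RLL$ and orthogonality relations present the
whole quantum affine superalgebra, including its central element
(Proposition~\ref{full}). The proof needs neither a list of $q$-Serre relations
nor a formula for the $R$-matrix on $V\otimes V$. It therefore also applies to
every ordinary quantum affine algebra, including the twisted and exceptional
ones, and to every non-trivial finite-dimensional module
(Proposition~\ref{general}). To our knowledge these results are new, apart from
their overlap with the cases listed above.

Several of the ideas are borrowed. The ansatz and the $q$-commutator steps
extend those of \cite{DGL}, and are organised along a weight diagram as in
\cite{AKM}. That the intertwining property essentially determines $\cR$ is
shown in \cite{KT,Lusztig}, and fixing a scalar factor by crossing symmetry
goes back to \cite{FR}. Our use of the square of the antipode to restrict the
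weight of a relation is a variant of the Casimir argument of Gabber and Kac
\cite{GK}.

Sect.~\ref{roots} sets up the root systems, and Sect.~\ref{qdef} the quantum
superalgebras and their vector modules. The Lax operator is constructed in
Sect.~\ref{ansatzsec}, and its relations are shown to be complete in
Sect.~\ref{relations}. Other algebras and modules are treated in
Sect.~\ref{other}. Sect.~\ref{example} works out an example, and
Sect.~\ref{conclusion} records what is left open.

\section{The Construction of the Affine Root Systems}\label{roots}

Throughout, $q$ is a non-zero complex number which is not a root of unity. We
write $\omega=q-q^{-1}$ and $[k]_q=(q^k-q^{-k})/\omega$.

Fix $s\geq1$ and parities $p_0,\dots,p_{s+1}\in\Z_2$, and put
$d_j=(-1)^{p_j}$. On the rational vector space with basis
$\ve_1,\dots,\ve_s,\delta$ take the symmetric form
\[
(\ve_j,\ve_k)=d_j\delta_{jk},\qquad (\delta,\ve_j)=(\delta,\delta)=0 .
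\]
Multiples of $\delta$ are called \emph{null}. The simple roots are
$\al_i=\ve_i-\ve_{i+1}$ for $1\leq i<s$, together with two end roots $\al_0$
and $\al_s$. Each end is independently of type $B$, $C$ or $D$, and carries a
number $\eta$:
\[
\begin{array}{|c|cc|cc|}\hline
\text{Type}&\al_0&\eta_0&\al_s&\eta_s\\ \hline
B&\tfrac12\delta-\ve_1&d_0&\ve_s&d_{s+1}\\
C&\delta-2\ve_1&-d_1q^{d_1}&2\ve_s&-d_sq^{d_s}\\
D&\delta-\ve_1-\ve_2&d_1q^{-d_1}&\ve_{s-1}+\ve_s&d_sq^{-d_s}\\ \hline
\end{array}
\]
To avoid degenerate diagrams, we require $s$ to exceed the number of ends of
type $D$. Let $Q^+$ be the set of non-negative integer combinations of the
simple roots. The \emph{height} of $\sum n_i\al_i$ is $\sum n_i$, and
$a\leq b$ means $b-a\in Q^+$. Let $\rho$ be the linear functional with
$\rho(\al_i)=\frac12(\al_i,\al_i)$.

The set $\Lambda$ of weights of the vector loop module consists of
\begin{itemize}
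\item $\pm\ve_j+\Z\delta$, of parity $p_j$, for $1\leq j\leq s$;
\item $\Z\delta$, of parity $p_{s+1}$, if $\al_s$ has type $B$;
\item $\frac12\delta+\Z\delta$, of parity $p_0$, if $\al_0$ has type $B$.
\end{itemize}
We denote the parity of $a\in\Lambda$ by $[a]$, and write $a\equiv b$ when
$a-b\in\Z\delta$. Let $m$ and $n$ be the numbers of even and odd classes, and
set
\begin{equation}\label{xi}
\xi=\eta_0\,\eta_s\,q^{2(d_1+\dots+d_s)} .
\end{equation}
Up to interchanging the ends, and up to reversing all parities while inverting
$q$, there are six possible pairs $(\eta_0,\eta_s)$. They give simple root
systems, with arbitrary parity sequence $p_1,\dots,p_s$, of the following
affine superalgebras \cite{vdL,Yamane2}:
\[
\begin{array}{|c|c|c|}\hline
(\eta_0,\eta_s)&\text{Superalgebra}&\xi\\ \hline
(q^{-1},q^{-1}),\ (q^{-1},1)&osp(m|n)^{(1)}&q^{m-n-2}\\
(1,1)&osp(m|n)^{(2)}&q^{m-n-2}\\
(-q,q^{-1}),\ (-q,1)&sl(m|n)^{(2)}&-q^{m-n}\\
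(-1,1)&sl(m|n)^{(4)}&-q^{m-n}\\ \hline
\end{array}
\]

Whenever $a$ and $a-\al_i$ both lie in $\Lambda$, draw a descending edge
$a\to a-\al_i$ with label $i$. One period of the resulting diagram is
\[
\ve_1\xrightarrow{1}\cdots\xrightarrow{s-1}\ve_s\dashrightarrow
-\ve_s\xrightarrow{s-1}\cdots\xrightarrow{1}-\ve_1\dashrightarrow\ve_1-\delta .
\]
In type $B$ the first broken arrow stands for two edges labelled $s$, passing
through $0$. In type $C$ it is one edge labelled $s$. In type $D$ it is
replaced by the edges $\ve_{s-1}\to-\ve_s$ and $\ve_s\to-\ve_{s-1}$, both
labelled $s$, which complete a square. The second broken arrow is treated in
the same way, with label $0$.

The diagram is thus an infinite chain of edges and squares. In particular, if
$b-a$ has positive height there is a descending path from $b$ to $a$. Modulo
$\Z\delta$ each label occurs on at most two edges, and when there are two they
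are exchanged by $a\mapsto-a$. Hence $|i|=[a]+[a-\al_i]$ depends only on $i$.
This is the parity of $\al_i$.

For each vertex, list the pairs formed by the label of an edge above it and the
label of an edge below it. For $\ve_j$ we get $(j-1,j)$. At an end of type $D$,
the label $s-1$ below $\ve_{s-1}$ may also be replaced by $s$, or the label $1$
above $\ve_2$ by $0$. The vertex $-\ve_j$ has the reversed pairs, and $0$ and
$\frac12\delta$ have $(s,s)$ and $(0,0)$. No pair belongs to two different
classes. Given $a\not\equiv b$, pick a label $i$ above $a$ and a label $j$
below $b$. If $i$ also occurred above $b$ and $j$ below $a$, then $(i,j)$ would
belong to both classes. This proves:

\begin{proposition}\label{diagram}
If $a,b\in\Lambda$ and $a\not\equiv b$, there is an $i$ satisfying one of
\[
{\rm(i)}\ \ a+\al_i\in\Lambda,\ \ b+\al_i\notin\Lambda;\qquad\quad
{\rm(ii)}\ \ b-\al_i\in\Lambda,\ \ a-\al_i\notin\Lambda .
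\]
\end{proposition}

\section{The $q$-Deformation}\label{qdef}

All commutators and tensor products are graded. Let $P$ be the lattice
generated by $\Lambda$.

\begin{definition}
The superalgebra $\widetilde U$ has even generators $K_\lambda$, $\lambda\in P$,
which multiply as in the group algebra $U^0$ of $P$, and generators $e_i,f_i$,
$0\leq i\leq s$, of parity $|i|$ and weights $\al_i,-\al_i$. Writing
$k_i=K_{\al_i}$, the relations are
\[
K_\lambda e_iK_{-\lambda}=q^{(\lambda,\al_i)}e_i,\quad
K_\lambda f_iK_{-\lambda}=q^{-(\lambda,\al_i)}f_i,\quad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{\omega}.
\]
It is a Hopf superalgebra in which the $K_\lambda$ are group-like and
\[
\Delta(e_i)=k_i\otimes e_i+e_i\otimes1,\qquad
\Delta(f_i)=1\otimes f_i+f_i\otimes k_i^{-1}.
\]
\end{definition}

\noindent Our $e_i$ corresponds to $e_iq^{h_i/2}$ in \cite{DGL}. We write $S$
for the antipode and $\Delta^T$ for the opposite coproduct.

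\subsection{The Quasi-Triangular Structure}

We use the following standard consequences of the double construction; see
\cite{Drinfeld,Lusztig}, and \cite{GZB,Yamane1,Yamane2} for the graded case.
The radicals $J^\pm$ of the Hopf pairing between the free algebras on the $e_i$
and on the $f_i$ are weight-graded ideals, with no elements of height $0$ or
$\pm1$. For $x\in J^+_\beta$,
\begin{equation}\label{radical}
\begin{gathered}
{[f_i,x]}\in U^0J^+_{\beta-\al_i},\\
\Delta(x)-K_\beta\otimes x-x\otimes1\in\sum_{0<\gamma<\beta}
\bigl(U^0J^+_\gamma\otimes\widetilde U+\widetilde U\otimes U^0J^+_\gamma\bigr),
\end{gathered}
\end{equation}
and the corresponding statements hold for $J^-$. The \emph{quantum affine
superalgebra} $U$ is the quotient of $\widetilde U$ by $J^\pm$. Thus $J^\pm$
comprise all the $q$-Serre relations, standard and extra. We have
$U\cong U^-\otimes U^0\otimes U^+$, where $U^\pm$ are the quotients of the two
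free algebras by $J^\pm$, and $\dim U^+_\beta=\dim U^-_{-\beta}$.

The universal $R$-matrix is the formal sum
\begin{equation}\label{universal}
\cR=q^\Omega\sum_{\beta\in Q^+}\Theta_\beta,\qquad
\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta,\quad\Theta_0=1\otimes1,\quad
\Theta_{\al_i}=\omega f_i\otimes e_i ,
\end{equation}
where $q^\Omega(v\otimes x)=v\otimes K_ax$ for a vector $v$ of weight $a\in P$.
It satisfies
\begin{equation}\label{axioms}
\cR\Delta(x)=\Delta^T(x)\cR,\quad
(\id\otimes\Delta)\cR=\cR_{13}\cR_{12},\quad
(\Delta\otimes\id)\cR=\cR_{13}\cR_{23}.
\end{equation}
So does $(\cR^T)^{-1}$, where $\cR^T=\cR_{21}$.

\subsection{The Vector Representation}\label{vector}

Let $\hV$ have a basis $v_a$, $a\in\Lambda$, where $v_a$ has weight $a$ and
parity $[a]$. Put $v_a=0$ for $a\notin\Lambda$, and define
\[
\pi(K_\lambda)v_a=q^{(\lambda,a)}v_a,\qquad\pi(e_i)v_a=v_{a+\al_i},\qquad
\pi(f_i)v_a=y_i(a)v_{a-\al_i}.
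\]
Here, for an edge $a\to a-\al_i$, the non-zero number $y_i(a)$ is
\[
y_i(a)=\begin{cases}[(\al_i,a)]_q,&a\text{ not null},\\
(-1)^{|i|}y_i(a+\al_i),&a\text{ null}.\end{cases}
\]
These operators commute with the shift $Z:v_a\mapsto v_{a+\delta}$. We omit
$\pi$ when it is clear that a factor acts on $\hV$.

A maximal string of edges labelled $i$ has one or two edges. For a single edge
$a\to b$ we have $(\al_i,b)=-(-1)^{|i|}(\al_i,a)$. Along a string of two edges
$(\al_i,\cdot)$ takes the values $\pm1,0,\mp1$. In both cases the relation for
$[e_i,f_i]$ follows, and so does
\begin{equation}\label{ysym}
y_i(-a)=(-1)^{|i|}y_i(a+\al_i)\qquad(a,\ a+\al_i\in\Lambda).
\end{equation}
For $i\neq j$, both $e_if_j$ and $f_je_i$ vanish except at a side corner of a
square. There $|i|=|j|$, and \eqref{ysym} gives $[e_i,f_j]=0$. So $\pi$ is a
representation of $\widetilde U$.

Define non-zero numbers $g_a$ by $g_{\ve_1}=1$ and
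\begin{equation}\label{g}
g_{a-\al_i}=-(-1)^{|i|[a]}q^{(\al_i,a)}g_a
\end{equation}
for every edge. The two routes through a square give the same factors, so this
is consistent. The formal sum
\[
w=\sum_{a\in\Lambda}g_a\,v_a\otimes v_{-a}
\]
is invariant. Indeed $\Delta(e_i)w=0$ is exactly \eqref{g}, and then
$\Delta(f_i)w=0$ is \eqref{ysym}.

We multiply the factors in \eqref{g} over one period. The two edges labelled
$i$, $1\leq i<s$, contribute $d_id_{i+1}q^{d_i+d_{i+1}}$. The ends contribute
$g_{-\ve_s}/g_{\ve_s}=\eta_sd_sq^{d_s}$ and
$g_{\ve_1-\delta}/g_{-\ve_1}=\eta_0d_1q^{d_1}$. Hence
\begin{equation}\label{period}
g_{a-\delta}=\xi g_a,\qquad \xi=\pm q^{\rho(\delta)} .
\end{equation}
The second equality follows by summing
$2(\al_i,a)=(\al_i,\al_i)+(a,a)-(a-\al_i,a-\al_i)$ along a period.

Suppose a homogeneous operator $X$ on $\hV$ satisfies $[e_i,X]=0$ for all $i$.
In case (i) of Proposition~\ref{diagram}, the $(a+\al_i,b)$ entry of this
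equation says $X_{ab}=0$. In case (ii) the $(a,b-\al_i)$ entry says the same.
So a non-zero $X$ has weight $r\delta$ with $r\in\Z$, and the equation then
makes $X_{a+r\delta,a}$ constant along edges. The same reasoning applies to the
$f_i$, with $a$ and $b$ interchanged. Thus
\begin{equation}\label{commutant}
[e_i,X]=0\ \ \forall i\quad\text{or}\quad[f_i,X]=0\ \ \forall i
\qquad\Longrightarrow\qquad X\in\mathbb CZ^r\ \text{ for some }r\in\Z.
\end{equation}

Now let $x\in J^+$ be homogeneous and of least height with $\pi(x)\neq0$. By
\eqref{radical} and \eqref{commutant}, $\pi(x)=cZ^r$ with $c\neq0$, and
\[
0=\Delta(x)w=c\,(Z^r\otimes1+1\otimes Z^r)w=c\,(1+\xi^{-r})(Z^r\otimes1)w .
\]
Since $q$ is not a root of unity, this forces $\xi=-1$. The same holds for
$J^-$, and we have shown:

\begin{proposition}
If $\xi\neq-1$, then $1+\xi^r\neq0$ for all $r\in\Z$, and $\pi$ is a
representation of $U$.
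\end{proposition}

\emph{We assume $\xi\neq-1$ from now on.} This removes only $sl(n|n)^{(2)}$ and
$sl(n|n)^{(4)}$, and it cannot simply be dropped. For $s=2$, $(p_1,p_2)=(0,1)$
and two ends of type $C$, the extra $q$-Serre element
\[
e_1e_0e_1e_2+e_0e_1e_2e_1+e_1e_2e_1e_0+e_2e_1e_0e_1-(q^2+q^{-2})e_1e_0e_2e_1
\]
acts on $\hV$ as $Z$.

\section{An Ansatz for the Affine Lax Operator}\label{ansatzsec}

Let $E^a_b$ be the elementary matrix taking $v_b$ to $v_a$. By
\eqref{universal}, the Lax operator $(\pi\otimes\id)\cR$ has the form
\begin{equation}\label{ansatz}
L=\sum_{a\leq b}E^a_b\otimes K_a\sigma_{ab},\qquad\sigma_{aa}=1,\quad
\sigma_{ab}=\sigma_{a+\delta,b+\delta}\in U^+_{b-a}.
\end{equation}
We take this as an ansatz with unknown $\sigma_{ab}$. We put $\sigma_{ab}=0$ if
$a\not\leq b$ or if an index is outside $\Lambda$.

\subsection{Constraints from Intertwining and Orthogonality}\label{constraints}

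By \eqref{axioms} and the invariance of $w$, the Lax operator satisfies
\begin{align}
L\,\Delta(e_i)&=\Delta^T(e_i)\,L,\qquad0\leq i\leq s,\label{int}\\
L_{13}L_{23}(w\otimes1)&=w\otimes1.\label{orth}
\end{align}
Write $L=q^\Omega\Sigma$, so that $\Sigma=\sum E^a_b\otimes\sigma_{ab}$. Then
\eqref{int} becomes
\begin{equation}\label{intmatrix}
\Sigma(k_i\otimes e_i)-(k_i^{-1}\otimes e_i)\Sigma
=(e_i\otimes1)\Sigma-\Sigma(e_i\otimes1).
\end{equation}
The $(a,b)$ entry of the left side is the $q$-commutator
\[
\Gamma_i(a,b)=q^{(\al_i,b)}\sigma_{ab}\,e_i
-(-1)^{|i|([a]+[b])}q^{-(\al_i,a)}e_i\,\sigma_{ab},
\]
and so \eqref{int} is equivalent to
\begin{equation}\label{intentry}
\Gamma_i(a,b)=\sigma_{a-\al_i,b}-(-1)^{|i|([a]+[b]+1)}\sigma_{a,b+\al_i},
\qquad a,b\in\Lambda .
\end{equation}
For $a<c$, the coefficient of $v_a\otimes v_{-c}$ on the left of \eqref{orth}
is
\[
\sum_b(-1)^{[a]([b]+[c])}g_b\,K_a\sigma_{ab}\,K_{-c}\sigma_{-c,-b}.
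\]
Moving the Cartan factors to the left, we obtain
\begin{equation}\label{orthentry}
\sum_{a\leq b\leq c}(-1)^{[a]([b]+[c])}q^{(c,b-a)}g_b\,
\sigma_{ab}\,\sigma_{-c,-b}=0,\qquad a<c .
\end{equation}

\subsection{The Simple Operators}

For $a=b$, equation \eqref{intentry} reads
$\omega[(\al_i,a)]_qe_i=\sigma_{a-\al_i,a}-(-1)^{|i|}\sigma_{a,a+\al_i}$.
Solving from the top of each string downwards gives, for every edge,
\begin{equation}\label{simple}
\boxed{\sigma_{a-\al_i,a}=\omega\,y_i(a)\,e_i .}
\end{equation}

\subsection{Constructing the Remaining Operators}\label{remaining}

Let $a<b$ with $a\not\equiv b$, and choose $i$ by Proposition~\ref{diagram}.
Apply \eqref{intentry} to $(a+\al_i,b)$ in case (i), and to $(a,b-\al_i)$ in
case (ii). Only one term survives on the right, so
\begin{equation}\label{offdiag}
\boxed{\sigma_{ab}=\begin{cases}
\Gamma_i(a+\al_i,b),&a+\al_i\in\Lambda,\ b+\al_i\notin\Lambda,\\[2pt]
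-(-1)^{|i|([a]+[b])}\,\Gamma_i(a,b-\al_i),&b-\al_i\in\Lambda,\
a-\al_i\notin\Lambda .
\end{cases}}
\end{equation}

The entries $\sigma_{a,a+r\delta}$, $r\geq1$, have no counterpart in the
non-affine problem. For these, \eqref{intentry} gives only differences: for an
edge $u\to u'$ labelled $i$,
\[
\sigma_{u',u'+r\delta}-\sigma_{u,u+r\delta}=\Gamma_i(u,u'+r\delta).
\]
Put $c=a+r\delta$, and choose a descending path from $a$ to a vertex congruent
to $-a$. The sum of these differences along the path is
$\sigma_{-c,-a}-\sigma_{ac}$. On the other hand, the terms $b=c$ and $b=a$ of
\eqref{orthentry} add up to $g_c(\sigma_{ac}+\xi^r\sigma_{-c,-a})$.
Eliminating $\sigma_{-c,-a}$ gives
\begin{equation}\label{diag}
\boxed{\begin{aligned}
(1+\xi^r)\,\sigma_{ac}={}&-\xi^r\sum_{u\xrightarrow{i}u'}\Gamma_i(u,u'+r\delta)\\
&-\sum_{a<b<c}(-1)^{[a]([a]+[b])}q^{(a,b-a)}\frac{g_b}{g_c}\,
\sigma_{ab}\,\sigma_{-c,-b},
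\end{aligned}}
\end{equation}
where the first sum runs over the edges of the path.

\subsection{The Lax Operator}

The right sides of \eqref{offdiag} and \eqref{diag} involve only entries of
smaller height, and $1+\xi^r\neq0$. So the constraints have at most one
solution of the form \eqref{ansatz}. As $(\pi\otimes\id)\cR$ is a solution, the
choices made in the recursion do not affect the outcome. Together with
\eqref{axioms}, this gives our first main result.

\begin{proposition}\label{lax}
Take any root system of Sect.~\ref{roots} with $\xi\neq-1$, and any $q$ which
is not a root of unity. Exactly one matrix $L$ of the form \eqref{ansatz}
satisfies \eqref{int} and \eqref{orth}. Its entries are given by
\eqref{simple}, \eqref{offdiag} and \eqref{diag}, and it is the Lax operator
$(\pi\otimes\id)\cR$. In particular $L\Delta(x)=\Delta^T(x)L$ for all
$x\in U$, and with $R=(\id\otimes\pi)L$ we have
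\[
(\id\otimes\Delta)L=L_{13}L_{12},\qquad
R_{12}L_{13}L_{23}=L_{23}L_{13}R_{12}.
\]
\end{proposition}

To display the spectral parameter, pass to $V=\hV/(Z-1)\hV=\mathbb C^{m|n}$.
Let $\pi_z$ be the representation on $V$ in which $e_0$ and $f_0$ are rescaled
by $z^{-1}$ and $z$. Write $\bar a$ for the class of $a$, and $n_0(\beta)$ for
the coefficient of $\al_0$ in $\beta$. Then $L$ becomes
\[
L(z)=\sum_a\sum_{b\geq a}z^{n_0(b-a)}E^{\bar a}_{\bar b}\otimes K_a\sigma_{ab},
\]
where $a$ runs over those of $\pm\ve_j,0,\frac12\delta$ which lie in $\Lambda$.
Let $W$ be any $U$-module on which $K_\lambda=1$ for null $\lambda$. With
$R(z/u)=(\id\otimes\pi_u)L(z)$, we have
\[
R_{12}(z/u)L_{13}(z)L_{23}(u)=L_{23}(u)L_{13}(z)R_{12}(z/u)
\]
on $V\otimes V\otimes W$, as power series in $z/u$ and $u$.

The block of $L(0)$ with indices $\pm\ve_j,0$ is the Lax operator of the
subalgebra with simple roots $\al_1,\dots,\al_s$. Given these roots, we can
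always take $\al_0$ of type $B$ and choose $p_0$ so that $\xi\neq-1$. Hence
\eqref{simple} and \eqref{offdiag} alone give the Lax operator of
$U_q[osp(m|n)]$ for every parity sequence, including $m=0,1,2$. When the odd
$\ve_j$ come first we recover the operator of \cite{DGL}: after rescaling the
basis of $V$, $\sigma_{ab}=\omega(-1)^{[b]}\hat\sigma_{ba}$ in the notation of
that paper.

\subsection{The Opposite Lax Operator}\label{opposite}

It is convenient to use the inverse of the opposite operator,
\[
L^-=(\pi\otimes\id)(\cR^T)^{-1}=\sum_{a\geq b}E^a_b\otimes\sigma^-_{ab}K_{-b},
\qquad\sigma^-_{aa}=1,\quad\sigma^-_{ab}\in U^-_{b-a}.
\]
It satisfies \eqref{orth} and the identities of Proposition~\ref{lax}, with $R$
replaced by $R^-=(\id\otimes\pi)L^-=R_{21}^{-1}$. The intertwining property for
$f_i$ reads
\begin{multline*}
q^{(\al_i,b)}\sigma^-_{ab}f_i-(-1)^{|i|([a]+[b])}q^{-(\al_i,a)}f_i\sigma^-_{ab}\\
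=y_i(a+\al_i)\sigma^-_{a+\al_i,b}
-(-1)^{|i|([a]+[b]+1)}y_i(b)\sigma^-_{a,b-\al_i}.
\end{multline*}
This gives $\sigma^-_{a+\al_i,a}=-(-1)^{|i|}\omega f_i$.
Proposition~\ref{diagram}, applied to $(b,a)$, isolates each $\sigma^-_{ab}$
with $a\not\equiv b$. The entries $\sigma^-_{a,a-r\delta}$ are found from their
differences and \eqref{orth} as before, with divisor $1+\xi^{-r}$. So $L^-$ is
determined by a recursion of the same kind.

\section{Completeness of the Relations}\label{relations}

We now ask whether the entries of $L$ obey any relations beyond the
Yang--Baxter equation and orthogonality.

\begin{definition}\label{A}
The superalgebra $A$ is generated by $U^0$ and symbols
$t_{ab}=t_{a+\delta,b+\delta}$, $a<b$, of weight $b-a$ and parity $[a]+[b]$,
with $K_\lambda t_{ab}K_{-\lambda}=q^{(\lambda,b-a)}t_{ab}$. Putting $t_{aa}=1$
and $T=\sum_{a\leq b}E^a_b\otimes K_at_{ab}$, the remaining relations are
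\begin{equation}\label{RTT}
R_{12}T_{13}T_{23}=T_{23}T_{13}R_{12},\qquad
T_{13}T_{23}(w\otimes1)=w\otimes1 .
\end{equation}
\end{definition}

The matrices here are triangular for the order on $\Lambda\times\Lambda$ in
which $(a,c)\leq(b,d)$ when $a\leq b$ and $a+c\leq b+d$. This order has finite
intervals, so all entries of their products are finite sums. The entries of the
second relation are the finite sums \eqref{orthentry}.

When Cartan factors are moved to the left, each entry of \eqref{RTT} becomes a
single $K_\lambda$ times a homogeneous relation among the $t_{ab}$. Therefore
$A=U^0\otimes A^+$, where $A^+$ is the $Q^+$-graded algebra defined by those
relations. By Proposition~\ref{lax} there is a surjection
\[
\phi:A\longrightarrow U^0U^+,\qquad K_\lambda\mapsto K_\lambda,\quad
t_{ab}\mapsto\sigma_{ab}.
\]

\subsection{The Coproduct and the Intertwining Property}

The product of two solutions of \eqref{RTT} with entries in different tensor
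factors is again a solution. So $A$ is a bialgebra, with group-like $K_\lambda$
and $(\id\otimes\Delta)T=T_{13}T_{12}$. Explicitly,
\begin{equation}\label{coprod}
\Delta(t_{ab})=\sum_{a\leq c\leq b}K_{c-a}t_{cb}\otimes t_{ac}.
\end{equation}
It is graded by height, with a group algebra in height zero, so it has an
invertible antipode $S$. The map $\phi$ preserves coproducts.

Applying $\pi\phi$ to the middle factor turns $(\id\otimes\Delta)T$ into
$T_{13}R_{12}$, and $(\id\otimes\Delta^T)T$ into $R_{12}T_{13}$. Hence the
first relation in \eqref{RTT} says precisely that
\begin{equation}\label{intA}
T\cdot(\pi\phi\otimes\id)\Delta(x)=(\pi\phi\otimes\id)\Delta^T(x)\cdot T
\end{equation}
whenever $x$ is an entry of $T$. This identity also holds for $x=K_\lambda$,
and it is preserved by products. It therefore holds for all $x\in A$.

\subsection{The $q$-Serre Relations}\label{serre}

Suppose $\phi$ is not injective, and take $0\neq x\in A^+_\beta\cap\ker\phi$ of
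least height. The terms of $\Delta(x)$ in which both factors have positive
height are killed by $\phi\otimes\phi$. As $\phi$ is injective in smaller
heights, they vanish. By \eqref{coprod},
\begin{equation}\label{primitive}
\Delta(x)=K_\beta\otimes x+x\otimes1 .
\end{equation}
Since $\phi(x)=0$, equation \eqref{intA} becomes
$T(K_\beta\otimes x)=(1\otimes x)T$. Its $(a,a)$ entry is
\[
q^{(\beta,a)}K_ax=xK_a=q^{-(\beta,a)}K_ax .
\]
Thus $(\beta,a)=0$ for all $a\in\Lambda$, and \emph{$\beta$ is null}. In the
non-affine setting there are no non-zero null weights. This short calculation
therefore explains why every $q$-Serre relation is a consequence of the
Yang--Baxter equation there, in line with the observation of \cite{DGL}.

No simple root is null, so $\phi$ is bijective in height one. We may thus
regard $e_i$ as an element of $A^+$, with its usual coproduct. By \eqref{intA}
and \eqref{RTT}, the matrix $T$ satisfies \eqref{int} and \eqref{orth}.
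Sects.~\ref{constraints}--\ref{remaining} used no relation of $U$ other than
those of the Cartan elements with vectors of definite weight. So the recursion
holds in $A$, and $A^+$ is generated by the $e_i$.

Now $S^2(e_i)=k_i^{-1}e_ik_i=q^{-2\rho(\al_i)}e_i$, and hence
$S^2(x)=q^{-2\rho(\beta)}x$. But \eqref{primitive} gives
$S^2(x)=K_{-\beta}xK_\beta=x$, because $\beta$ is null. Therefore
$\rho(\delta)=0$, and $\xi=1$ by \eqref{period}. We have proved:

\begin{proposition}\label{borel}
If $\xi\neq\pm1$, then $\phi:A\to U^0U^+$ is an isomorphism of Hopf
superalgebras.
\end{proposition}

\subsection{The Critical Case and an Ordered Basis}\label{critical}

There remains $\xi=1$, that is, $osp(n+2|n)^{(1)}$ and $osp(n+2|n)^{(2)}$. We
treat these by specialisation. In this subsection $q$ is transcendental and
$\xi$ is any power of $q$.

Let $\mathcal O\subset\mathbb Q(q)\subset\mathbb C$ be the ring of rational
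functions regular at $q=1$. Each $1+\xi^r$ is a unit of $\mathcal O$. By the
recursion, each $\sigma_{ab}$ with $a<b$ is a polynomial in the $e_i$ with
coefficients in $(q-1)\mathcal O$. So $R$ has entries in $\mathcal O$ and
reduces to the identity at $q=1$. The presentation of $A^+$ is thus defined
over $\mathcal O$, with finitely generated weight spaces. Its reduction
$\overline A$ at $q=1$ is graded-commutative, and
$\dim A^+_\beta\leq\dim\overline A_\beta$.

At $q=1$, let $\mathfrak m=gl(V)[Z^{\pm1}]$ be the rational span of the
homogeneous operators on $\hV$ commuting with $Z$. Put
\[
\mathfrak g=\{X\in\mathfrak m:(X\otimes1+1\otimes X)w=0\},\qquad
\mathfrak n=\bigoplus_{\beta>0}\mathfrak g_{-\beta}.
\]
Let $u_k$ be a homogeneous basis of the augmentation ideal of $\overline A$
modulo its square. Modulo that square, write
$\sum_{a<b}E^a_b\otimes t_{ab}=\sum_kX_k\otimes u_k$. The $X_k$ are linearly
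independent because the $t_{ab}$ generate. They lie in $\mathfrak n$ by the
linear part of the orthogonality relation. Hence $\overline A$ is a quotient of
the graded-symmetric algebra on the graded dual of $\mathfrak n$. By the
Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{upper}
\dim U^+_\beta\leq\dim A^+_\beta\leq\dim\overline A_\beta\leq
\dim U(\mathfrak n)_{-\beta}.
\end{equation}

Next we show that the $f_i$ generate $\mathfrak n$. For $X\in\mathfrak m$ there
is a unique $X'\in\mathfrak m$ with $(X\otimes1+1\otimes X')w=0$. The map
$X\mapsto X'$ preserves weights and brackets, and fixes the $f_i$. The graded
flip of $w$ is also invariant at $q=1$, so it is proportional to $w$ by
\eqref{g}. Thus $X\mapsto X'$ is an involution with fixed space $\mathfrak g$.

The supertrace over one period of the weight zero part of $XY$ is a
non-degenerate invariant form on $\mathfrak m$. The proof of \eqref{commutant}
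is valid at $q=1$, so the orthogonal complement of $\sum_i[f_i,\mathfrak m]$ is
spanned by the $Z^r$. An element of $\mathfrak g_{-r\delta}$ has the form
$v_a\mapsto x_av_{a-r\delta}$ with $x_{-a}=-x_a$, since $\xi$ specialises to
$1$. It is therefore orthogonal to $Z^r$. So every $X\in\mathfrak g$ can be
written as $\sum_i[f_i,Y_i]$, and replacing $Y_i$ by $\frac12(Y_i+Y_i')$ gives
\[
\mathfrak g_{-\beta}=\sum_i[f_i,\mathfrak g_{-\beta+\al_i}].
\]
Any difference of two vertices which has positive height lies in $Q^+$. Also
$\mathfrak g_{-\al_i}=\mathbb Qf_i$, because the edges labelled $i$ form one
orbit under $\Z\delta$ and $a\mapsto-a$. Induction on height shows that the
$f_i$ generate $\mathfrak n$.

Finally, $U(\mathfrak n)$ acts faithfully on $\bigoplus_{k\geq0}\hV^{\otimes k}$.
Indeed its annihilator is a graded bi-ideal, so a non-zero element of least
height in it would be primitive. It would then lie in $\mathfrak n$, which acts
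faithfully on $\hV$. Choose monomials in the $f_i$ forming a basis of
$U(\mathfrak n)_{-\beta}$. The same monomials in $U^-$ act on the tensor powers
by matrices over $\mathcal O$ which are independent at $q=1$, and so are
independent. Hence
$\dim U^+_\beta=\dim U^-_{-\beta}\geq\dim U(\mathfrak n)_{-\beta}$, and equality
holds throughout \eqref{upper}. By Nakayama's lemma, a monomial basis of
$\overline A$ lifts to a basis of $A^+$. This yields:

\begin{proposition}\label{pbw}
For $osp(m|n)^{(1)}$ and $osp(m|n)^{(2)}$ with $q$ transcendental, $\phi$ is an
isomorphism. Moreover, choose a totally ordered set of pairs $a<b$ for which
the functionals $X\mapsto X_{ab}$ form a basis of the graded dual of
$\mathfrak n$. Then the ordered monomials in the corresponding $\sigma_{ab}$,
with no odd factor repeated, form a basis of $U^+$.
\end{proposition}

\subsection{The Full Superalgebra}\label{double}

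Introduce a second matrix $T^-=\sum_{a\geq b}E^a_b\otimes t^-_{ab}K_{-b}$,
subject to Definition~\ref{A} with the order reversed and $R^-$ in place of
$R$. The proofs above apply with the $e_i$ and $f_i$ interchanged, using the
recursion of Sect.~\ref{opposite}. A kernel element of weight $-\beta$, with
$\beta$ of least height, now satisfies
$\Delta(x)=1\otimes x+x\otimes K_{-\beta}$, and the diagonal entries again give
$q^{2(\beta,a)}=1$. So under the same hypotheses this algebra is $U^0U^-$.

Let $\mathcal A$ be generated by $U^0$ and the entries of $T$ and $T^-$,
subject to their separate relations and to
\begin{equation}\label{mixed}
R_{12}T_{13}T^-_{23}=T^-_{23}T_{13}R_{12}.
\end{equation}
As in \eqref{intA}, this says that $T^-$ intertwines $\Delta(x)$ and
$\Delta^T(x)$ for each entry $x$ of $T$. The operator $L^-$ has this property,
so $T\mapsto L$, $T^-\mapsto L^-$ defines a homomorphism $\mathcal A\to U$.

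Conversely, the isomorphisms just proved give homomorphisms from $U^0U^+$ and
$U^0U^-$ to $\mathcal A$. They agree on $U^0$, and their images generate
$\mathcal A$. For $a=b+\al_j$, the $(a,b)$ entry of
$T^-\Delta(e_i)=\Delta^T(e_i)T^-$ is
\[
q^{(\al_i,b)}T^-_{ab}\,e_i-(-1)^{|i||j|}e_i\,T^-_{ab}
=\delta_{ij}(k_i-k_i^{-1})K_{-b}.
\]
Since $T^-_{ab}=-(-1)^{|j|}\omega f_jK_{-b}$, this is the defining relation for
$[e_i,f_j]$. We obtain a surjection $U\to\mathcal A$ whose composite with
$\mathcal A\to U$ is the identity. This establishes the second main result.

\begin{proposition}\label{full}
Take any root system of Sect.~\ref{roots} with $\xi\neq-1$. Let $q$ not be a
root of unity, and if $\xi=1$ let $q$ be transcendental. Then $T\mapsto L$,
$T^-\mapsto L^-$ is an isomorphism $\mathcal A\cong U$. Under it the coproduct
of $U$ is $T\mapsto T_{13}T_{12}$, $T^-\mapsto T^-_{13}T^-_{12}$.
\end{proposition}

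\noindent The central element $K_\delta$ has not been specialised. It enters
through $T_{a+\delta,b+\delta}=K_\delta T_{ab}$.

\section{Other Affine Algebras and Modules}\label{other}

In this section $\al_0,\dots,\al_s$ are the simple roots of an arbitrary affine
Kac--Moody algebra, and all parities are even. The invariant form has
$(\al_i,\al_i)>0$, and its radical is spanned by the null root $\delta$. All
coefficients of $\delta$ are positive, so $\rho(\delta)>0$. Number the nodes so
that $\al_0$ has coefficient $1$ in $\delta$ and the other nodes form a
connected diagram. Let $P_0$ be the weight lattice of that diagram, put
$P=P_0\oplus\Z\delta$, and fix a logarithm of $q$ to define rational powers.
Define $\widetilde U$, $U$ and $\cR$ as in Sect.~\ref{qdef}.

Let $V$ be a finite-dimensional $\widetilde U$-module of type $1$. That is, $V$
is graded by $P_0$, and $K_\lambda$ acts in weight $\mu$ by
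$q^{(\lambda,\mu)}$. We assume $V$ is non-trivial, meaning that it has a
non-zero weight, but we do not assume it is irreducible. Its weights are
invariant under the finite Weyl group, so they span $\mathbb QP_0$. In
particular no $e_i$ or $f_i$ acts as zero. Let $\pi$ be the representation on
$\hV=V[Z^{\pm1}]$ in which $e_0$ and $f_0$ are multiplied by $Z$ and $Z^{-1}$,
where $Z$ has weight $\delta$.

The indices $a,b$ now run over a weight basis of $\hV$ stable under $Z^{\pm1}$,
and in formulae they stand for the corresponding weights. In the ansatz
\eqref{ansatz}, the entries off the diagonal are those for which
$b-a\in Q^+\setminus\{0\}$.

We first need a substitute for \eqref{commutant}. Make $\mathrm{End}\,V$ a
module by $x\cdot X=\sum x^{(2)}XS^{-1}(x^{(1)})$, so that
$e_i\cdot X=[e_i,X]k_i^{-1}$. If $X\neq0$ has weight $\lambda$ and commutes
with every $e_i$, then $(\lambda,\al_i)\geq0$ for all $i$, by the
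finite-dimensional representation theory of $U_q[sl(2)]$. Since
$(\lambda,\delta)=0$, we get $\lambda=0$. The action
$\sum x^{(1)}XS(x^{(2)})$ gives the same conclusion for the $f_i$.

It follows that $\pi$ descends to $U$. Indeed, a homogeneous $x\in J^+$ of
least height with $\pi(x)\neq0$ would commute with the $f_i$ on $\hV$, and so
have null weight $\beta$. Modulo the ideal generated by the elements of $J^+$
of smaller height, it satisfies \eqref{primitive}. The two evaluations of $S^2$
in Sect.~\ref{serre} then give $(1-q^{-2\rho(\beta)})\pi(x)=0$, a
contradiction. The case of $J^-$ is the same.

As $V$ need not be self-dual, we replace orthogonality by crossing symmetry.
The coproduct of $L$ gives $(\id\otimes S^{-1})L=L^{-1}$ and
$(\id\otimes S)L=((L^t)^{-1})^t$, where $t$ is matrix transposition. On
$U^0U^+$, the map $S^2$ is the automorphism $\vartheta$ which multiplies weight
$\beta$ by $q^{-2\rho(\beta)}$. With $Mv_a=q^{2\rho(a)}v_a$, we obtain
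\begin{equation}\label{crossing}
((L^t)^{-1})^t=ML^{-1}M^{-1}.
\end{equation}
The operator $L^-$ satisfies the same equation.

Let $\Sigma_\beta$ be the part of $\Sigma$ whose entries have weight $\beta$.
Equation \eqref{intmatrix} says
\begin{equation}\label{genrec}
[e_i\otimes1,\Sigma_\beta]=\Sigma_{\beta-\al_i}(k_i\otimes e_i)
-(k_i^{-1}\otimes e_i)\Sigma_{\beta-\al_i}.
\end{equation}
The map $X\mapsto([e_i,X])_i$ is injective on each of the finitely many
non-zero weight spaces of $\mathrm{End}\,V$. Choose left inverses once and for
all. Then \eqref{genrec} gives $\Sigma_\beta$ in terms of smaller heights, for
every $\beta$ which is not null.

If $\beta=b-a>0$ is null, expand the two triangular inverses in
\eqref{crossing}. The $(a,b)$ entries of $L^{-1}$ and $((L^t)^{-1})^t$ both
have the form
\[
(-\sigma_{ab}+\text{products of entries of smaller height})\,K_{-b}.
\]
So \eqref{crossing} expresses $(1-q^{-2\rho(\beta)})\sigma_{ab}$ through
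entries of smaller height, and the coefficient is non-zero. This completes the
recursion. The one for $L^-$ is obtained in the same way from the $f_i$.

Now define $A$ and $\mathcal A$ as before, with \eqref{crossing} for $T$ and
$T^-$ in place of orthogonality. The Yang--Baxter relation for $T$ alone
defines a graded Hopf algebra. In it, \eqref{crossing} equates the bialgebra
anti-homomorphisms $S$ and $\vartheta S^{-1}$ on generators, and so generates a
bi-ideal. Thus $A$ is a Hopf algebra satisfying \eqref{coprod} and
\eqref{intA}.

The argument of Sect.~\ref{serre} now applies. A kernel element of least height
has null weight, because the weights of $V$ span. The recursion shows that the
$e_i$ generate $A^+$. The two evaluations of $S^2$ then contradict
$\rho(\delta)>0$. The negative half is treated in the same way. In
Sect.~\ref{double}, the relation for $[e_i,f_j]$ is obtained multiplied by
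$\pi(e_j)_{ab}$, and we choose an entry for which this is non-zero. Hence we
have:

\begin{proposition}\label{general}
Let $U$ be any quantum affine algebra, twisted or untwisted, with $q$ not a
root of unity, and let $V$ be any non-trivial finite-dimensional module of
type~$1$. The Lax operator $(\pi\otimes\id)\cR$ is the only matrix of the form
\eqref{ansatz} satisfying \eqref{int} and \eqref{crossing}, and it is computed
by the recursion above. Together with the Cartan relations, the three
Yang--Baxter relations and the two crossing relations for $L$ and $L^-$ are a
complete set of defining relations for $U$.
\end{proposition}

\section{An Example: $U_q[osp(1|2)^{(1)}]$}\label{example}

Return to Sect.~\ref{roots} and take $s=1$, $p_1=1$, $p_2=0$, with
$\al_0=\delta-2\ve$ and $\al_1=\ve$. Then $\xi=q^{-3}$, and the diagram is
\[
\cdots\ \delta\xrightarrow{1}\delta-\ve\xrightarrow{0}\ve\xrightarrow{1}0
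\xrightarrow{1}-\ve\ \cdots .
\]
Equation \eqref{simple} gives
\[
\sigma_{0,\ve}=-\omega e_1,\qquad\sigma_{-\ve,0}=\omega e_1,\qquad
\sigma_{\ve,\delta-\ve}=-\omega[2]_q\,e_0 .
\]
In height two, \eqref{offdiag} gives
\begin{gather*}
\sigma_{-\ve,\ve}=-\omega(1+q^{-1})e_1^2,\\
\sigma_{0,\delta-\ve}=\omega(q^2e_1e_0-e_0e_1),\qquad
\sigma_{\ve,\delta}=\omega(e_1e_0-q^2e_0e_1).
\end{gather*}
The first entries of null weight have height three. For $a=0$ the path in
\eqref{diag} may be taken empty. Using $g_\ve/g_\delta=q^{-2}$ and
$g_{\delta-\ve}/g_\delta=-1$, we find
\[
\sigma_{0,\delta}=\frac{\omega^2}{1+q^{-3}}
\bigl(e_1^2e_0-(q^2+q^{-2})e_1e_0e_1+e_0e_1^2\bigr).
\]
As a check, the part of the coproduct of this expression with $e_1$ in the
second factor is $-\omega^2k_1(e_1e_0-q^2e_0e_1)\otimes e_1$. This equals
$K_\ve\sigma_{\ve,\delta}\otimes\sigma_{0,\ve}$, as \eqref{coprod} requires.

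\section{Conclusion}\label{conclusion}

Three formulae, \eqref{simple}, \eqref{offdiag} and \eqref{diag}, determine the
Lax operator with spectral parameter for the untwisted and twisted
superalgebras of Sect.~\ref{roots}, whatever the parity sequence. Its
Yang--Baxter and orthogonality relations, with those of the opposite operator,
present the quantum affine superalgebra. With crossing symmetry in place of
orthogonality, the same method covers all ordinary quantum affine algebras and
all their non-trivial finite-dimensional modules of type $1$.

Two restrictions remain. The families $sl(n|n)^{(2)}$ and $sl(n|n)^{(4)}$ are
excluded, since there the vector representation need not descend to $U$. For
$osp(n+2|n)^{(1)}$ and $osp(n+2|n)^{(2)}$ the Lax operator has been found for
every $q$ which is not a root of unity, but completeness of its relations has
been proved only for transcendental $q$. We have not considered the comparison
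with Drinfeld's current presentation, which is the aim of \cite{HT3}.

\end{document}
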